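# When does multifractality rule out a unified law for seismic waiting times?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The failure of the unified scaling law for earthquake waiting times is often attributed to the multifractal distribution of epicenters. We determine when this inference is valid for arbitrary stationary seismicity. Suppose that waiting times in cells of size $L$ collapse on the time scale $L^{-d}$ with tail exponent $1<\alpha\le2$, and that a catalog of duration $L^{-z}$ reproduces the long-term epicenter distribution. We prove that the information dimension obeys $d\le D_1\le d+(2-\alpha)(z-d)$, and that the upper bound is sharp. A scaling function with finite mean therefore forces $d=D_1$, and on a multifractal cascade it is impossible. If the required catalog duration may grow faster than every power of $1/L$, however slightly, the unified law can hold on any such cascade with any $0<d<D_1$.

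## 1. Introduction: Unified scaling and multifractal epicenters

Bak et al. [2002] covered southern California with cells of size $L$ and pooled the waiting times $\tau$ between successive earthquakes above magnitude $m_{th}$ in each cell. Their unified scaling law states that the distribution of

$$\theta=\tau\,L^{d}\,10^{-\beta m_{th}} \tag{1}$$

depends on neither $L$ nor $m_{th}$. They found $d\approx1.2$, with $\beta$ close to the Gutenberg-Richter $b$-value. Corral [2003, 2004] reported that the density of $\theta$ decays with exponent about 2.2 at large arguments, so that its mean is finite.

Davidsen and Goltz [2004] found instead two crossover times, $T_1\sim L^{-1.0}$ and $T_2\sim L^{-1.6}$, separated by a power law with exponent $\alpha\approx1.05$. They ascribed the failure of Eq. (1) to the epicenter distribution, whose generalized dimensions are $D_0\approx1.60$, $D_1\approx1.38$ and $D_\infty\approx1$.

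Later theory supports this explanation only in part. Molchan [2005] proved that a law shared by two independent regions and their union must be exponential. That theorem concerns individual regions rather than the pooled distribution. Saichev and Sornette [2007] and Touati et al. [2009] found departures from universality in the epidemic-type aftershock sequence (ETAS) model. The closest work is that of Molchan and Kronrod [2007]. By an argument they describe as heuristic, they singled out $d=D_1$ and concluded that multifractality obstructs a unified law. In ergodic theory, recurrence exponents are bounded by dimensions [Barreira and Saussol, 2001] and equal them for classes of rapidly mixing systems [Saussol, 2006]. Rapid mixing cannot be assumed for seismicity, given Omori's law.

The difficulty is that the rate of a cell fixes only its mean waiting time. Under strong clustering, cells with very different rates can have the same typical waiting time.

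We show that the answer depends on how long a catalog must be to reveal the epicenter distribution. We derive an inequality linking this duration to $d$, $\alpha$ and $D_1$, with no assumption of independence and no model of triggering. We then construct processes that attain it.

## 2. Waiting time distributions of stationary seismicity

Consider any stationary point process of unit rate, with distinct occurrence times and epicenters in the unit square. Cells of level $k$ are dyadic squares of side $L=2^{-k}$. We identify an epicenter with its nested sequence of cells, so boundaries play no role. Let $N(Q,T)$ be the number of events in cell $Q$ during $[0,T)$. The epicenter distribution is $\mu(Q)=\mathbb E N(Q,1)$, and cells with $\mu(Q)=0$ are ignored. All logarithms written $\log$ have base 2, and $C$ denotes constants that may change from line to line.

Brackets $\langle\cdot\rangle$ denote the average for a typical event (the Palm average), and $\Pr$ the corresponding probability. Explicitly, we sum over the events in $[0,2^U)$, take the expectation and divide by $2^U$. The integer $U$ is immaterial once $2^U$ is at least as long as the time windows involved. Let $Q_k$ be the cell of the typical event and $\tau_k$ the time to the next event in $Q_k$. The law of $\tau_k$ is the pooled waiting time distribution.

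An event is the last one of its cell in the window $[s,s+t)$ for a set of $s$ of length $\min(\tau_k,t)$. Averaging over $s$ gives the Palm-Khinchin identity

$$\langle\min(\tau_k,t)\rangle=\sum_Q \mathbb P\{N(Q,t)>0\}. \tag{2}$$

It also holds cell by cell. Letting $t\to\infty$, the mean waiting time in $Q$ is at most $1/\mu(Q)$, so

$$\langle\mu(Q_k)\,\tau_k\rangle\le1. \tag{3}$$

We say that the waiting times *collapse* if $\tau_k/a_k$ converges in distribution to some $\theta$, where $a_k\to\infty$ and $0<\theta<\infty$ almost surely. This is much weaker than Eq. (1), and it does not require any moment to converge. The collapse

- has *exponent* $d>0$ if $a_k=2^{kd}$;
- has *tail exponent* $\alpha\in(1,2]$ if $\mathbb P(\theta>y)=O(y^{1-\alpha})$ as $y\to\infty$;
- is *regular* if $\mathbb E\theta+\mathbb E\log^+(1/\theta)<\infty$.

A finite mean implies tail exponent 2. The scaling functions fitted by Corral are regular.

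The error with which a catalog of duration $T$ reproduces $\mu$ at level $k$ is

$$e_k(T)=\sum_Q\mathbb E\,|N(Q,T)/T-\mu(Q)|.$$

By the triangle inequality, $e_k(2T)\le e_k(T)\le e_{k+1}(T)$. The process *equilibrates with exponent* $z$ if $e_k(2^{\lceil zk\rceil})\to0$. It then also equilibrates with every larger exponent.

This condition is weak. It holds for some $z$ whenever $\operatorname{Var}N(Q,T)\le C^{k+1}T^{2-\epsilon}$ for $T\ge1$ and some $\epsilon>0$. It also holds for all $z>2$ in any Poisson cluster process with finite clusters, including every subcritical ETAS model. Indeed, clusters with more than $\nu$ events contribute to $e_k$ at most twice their share of the events, which vanishes as $\nu\to\infty$. The remaining counts have variance at most $\nu T\mu(Q)$ and contribute at most $(\nu4^k/T)^{1/2}$.

## 3. Distribution of epicenters under a collapse

Let $H_k=-\langle\log\mu(Q_k)\rangle$, so that $D_1=\lim H_k/k$ when the limit exists. Put

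$$\xi_{k,l}=\log\frac{a_{k+l}\,\mu(Q_{k+l})}{a_k\,\mu(Q_k)}.$$

**Theorem 1.** *Consider any stationary process as above.*

*(a) Suppose that it has a collapse with exponent $d$ and tail exponent $\alpha$, and equilibrates with exponent $z>d$. Then every limit point $D$ of $H_k/k$ satisfies*

$$d\le D\le d+(2-\alpha)(z-d). \tag{4}$$

*In particular, if $\mathbb E\theta<\infty$, then $D_1$ exists and equals $d$.*

*(b) Suppose that it has a regular collapse, with any normalization $a_k$, and equilibrates with some finite exponent. Then for each $\delta>0$ there is a $B$ such that, for all $l\ge1$,*

$$\limsup_{K\to\infty}\frac1K\sum_{k<K}\Pr(|\xi_{k,l}|>B)\le\delta .$$

Part (b) is a strong form of mono-fractality. At most scales, the mass ratio across $l$ levels is deterministic up to a factor that does not grow with $l$.

The standard multifractal is the *cascade*, in which every cell passes fixed fractions $p_1,\dots,p_4$ of its mass to its four children. Here $D_1=-\sum p_i\log p_i$. We call the cascade multifractal if its nonzero weights are not all equal.

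**Corollary.** *Let $\mu$ be a multifractal cascade. A collapse with exponent $d$ requires $d<D_1$. If its tail exponent is $\alpha$, the process cannot equilibrate with any exponent below*

$$z^*=d+\frac{D_1-d}{2-\alpha}, \tag{5}$$

*where $z^*=\infty$ for $\alpha=2$. If the process equilibrates with a finite exponent, no normalization gives a regular collapse.*

The idea of the proof is that temporal clustering of a large cell must also be visible in its subcells. The collapse at fine levels therefore controls a large cell on time scales far beyond its own waiting times.

**Local rates.** For an integer $u$, let $I_u$ be the dyadic time interval of length $2^u$ containing the typical event. Let $N_{k,u}\ge1$ count the events in the box $Q_k\times I_u$, and set $\lambda_{k,u}=2^{-u}N_{k,u}$. For $k\le j$ and $u\le v$,

$$\langle1/\lambda_{k,u}\rangle=\langle\min(\tau_k,2^u)\rangle,\qquad \langle\lambda_{k,u}\min(\tau_k,2^u)\rangle\le2, \tag{6}$$

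$$\Big\langle\frac{\lambda_{k,v}}{\lambda_{k,u}}\Big\rangle\le1,\qquad \Big\langle\frac{\lambda_{j,v}\,\lambda_{k,u}}{\lambda_{j,u}\,\lambda_{k,v}}\Big\rangle\le1. \tag{7}$$

The first relation in (6) follows from (2), because summing $1/N_{k,u}$ over events counts occupied boxes. The second holds because the truncated waiting times of the events in one box add up to at most $2\cdot2^u$.

For (7), arrange the $N$ events of a box $Q_k\times I_v$ in a table. Its rows are the level-$j$ subcells and its columns are the subintervals of length $2^u$. Summed over these events, the first ratio gives $N$ times the fraction of occupied columns. The second gives the sum of (row total)(column total)$/N$ over occupied entries. Both sums are at most $N$.

We will use the following fact about any $M$ with $\langle2^{-M}\rangle\le1$. By Jensen's inequality and $\max(-M,0)\le2^{-M}$,

$$\langle M\rangle\ge0,\qquad\langle|M|\rangle\le\langle M\rangle+2. \tag{8}$$

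Now measure the clustering between two time scales by

$$\Delta_k(u,v)=\langle\log(\lambda_{k,u}/\lambda_{k,v})\rangle\le v-u .$$

This quantity is additive over adjacent ranges $[u,v]$. By (7) and (8), it is nonnegative and nondecreasing in $k$. The monotonicity is an instance of the fact that conditioning reduces entropy.

To bound $\Delta_k$ by waiting times, let $h\ge0$ be an integer and write

$$\frac{\lambda_{k,u}}{\lambda_{k,u+h}}=XY\max(1,2^u/\tau_k),\qquad X=\lambda_{k,u}\min(\tau_k,2^u),\quad Y=\frac{2^{-u}}{\lambda_{k,u+h}} .$$

The left side is at most $2^h$. Its logarithm is therefore at most $\log(1+X)+\log(1+Y)+\min(h,\log^+(2^u/\tau_k))$. Jensen's inequality and (6) give

$$\Delta_k(u,u+h)\le\log3+\log\big(1+\langle\min(2^{-u}\tau_k,2^h)\rangle\big)+\big\langle\min\big(h,\log^+(2^u/\tau_k)\big)\big\rangle. \tag{9}$$

**Passing to long times.** Assume a collapse, and let $u_k$ be the integer part of the logarithm of the lower median of $\tau_k$. Then $a_k2^{-u_k}$ is bounded away from $0$ and $\infty$. Since $\tau_k\le\tau_{k+1}$, the sequence $u_k$ is nondecreasing.

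Its increments are bounded by some integer $c$. To see this, note that (2) gives $\langle\min(\tau_{k+1},t)\rangle\le4\langle\min(\tau_k,t)\rangle$. At $t=2^{u_{k+1}}$ we obtain $\langle\min(\tau_k/t,1)\rangle\ge1/8$. As $2^{-u_k}\tau_k$ is tight, $2^{-u_k}t$ is bounded.

For fixed $h$, the functions averaged in (9) are bounded, continuous and monotone. Hence

$$\limsup_{k\to\infty}\Delta_k(u_k,u_k+h)\le\psi(h), \tag{10}$$

where

$$\psi(h)=\log3+\log\big(1+\mathbb E\min(C\theta,2^h)\big)+\mathbb E\min\big(h,\log^+(C/\theta)\big).$$

The last term is $o(h)$ by dominated convergence. With tail exponent $\alpha$ we have $\mathbb E\min(C\theta,2^h)=O(h2^{(2-\alpha)h})$, so $\psi(h)\le(2-\alpha)h+o(h)$. For a regular collapse, $\psi$ is bounded by a constant $A$.

Fix $h\ge1$ and $U\ge u_k$, and cover $[u_k,U]$ by consecutive blocks $[u,u+h]$ starting at $u_k$. For each block choose the largest $j\ge k$ with $u_j\le u$. Then $u-u_j<c$, and

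$$\Delta_k(u,u+h)\le\Delta_j(u,u+h)\le\Delta_j(u_j,u_j+h+c).$$

Summing over blocks and using (10), we find for all $k\ge k_0(h)$ and all $U\ge u_k$ that

$$\Delta_k(u_k,U)\le\big(\psi(h+c)+1\big)\Big(1+\frac{U-u_k}{h}\Big). \tag{11}$$

Finally, $|N-T\mu|>T\mu/2$ implies $N\le3|N-T\mu|$. Summing over cells gives

$$\Pr\big(|\lambda_{k,U}/\mu(Q_k)-1|>1/2\big)\le3e_k(2^U). \tag{12}$$

**Proof of Theorem 1(a).** By (3) and the tightness of $a_k/\tau_k$,

$$a_k\,\mu(Q_k)\ \text{ is bounded above in probability.} \tag{13}$$

Since $-\log\mu(Q_k)\ge0$, it follows that $\liminf H_k/k\ge d$.

For the upper bound take $U=\lceil zk\rceil$. Outside the event in (12), the bound $\lambda_{k,u_k}\ge2^{-u_k}$ gives

$$-\log\mu(Q_k)\le u_k+\log(\lambda_{k,u_k}/\lambda_{k,U})+1 .$$

On that event we use $-\log\mu(Q_k)\le2k+4^{-k}/\mu(Q_k)$, where the last term has mean at most 1. With (8), for large $k$,

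$$H_k\le u_k+\Delta_k(u_k,U)+6k\,e_k(2^U)+4 .$$

Here $u_k=kd+O(1)$. Inserting (11) gives

$$\limsup_{k\to\infty} H_k/k\le d+(z-d)\,\frac{\psi(h+c)+1}{h}.$$

Letting $h\to\infty$ proves (4). ∎

**Proof of Theorem 1(b).** We sum over scales, in the spirit of the entropy averages of Hochman and Shmerkin [2012]. Increase the equilibration exponent to an integer $z>c$ and set $U=zK$, so that $U\ge u_K$ for large $K$. Fix $l$. For $j=k+l\le K$ put

$$M_k=\log\frac{\lambda_{j,u_j}\,\lambda_{k,U}}{\lambda_{j,U}\,\lambda_{k,u_j}},\qquad M'_k=\log\frac{\lambda_{k,u_k}}{\lambda_{k,u_j}} .$$

By (7), both satisfy (8). Since $u_j-u_k\le cl$, Eq. (10) gives $\limsup_k\langle M'_k\rangle\le A$. Additivity gives

$$\langle M_k\rangle=\Delta_{k+l}(u_{k+l},U)-\Delta_k(u_k,U)+\langle M'_k\rangle .$$

Summed over $0\le k\le K-l$, the differences telescope to at most $\sum_{K-l<k\le K}\Delta_k(u_k,U)$. This is $o(K)$ by (11), because $\psi\le A$ and $h$ is arbitrary. Therefore

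$$\limsup_{K\to\infty}\frac1K\sum_{k\le K-l}\langle|M_k|+|M'_k|\rangle\le2A+4 . \tag{14}$$

By (12), with probability at least $1-6e_K(2^U)$,

$$\xi_{k,l}=\log N_{j,u_j}-\log N_{k,u_k}+M'_k-M_k+O(1),$$

where the error bound does not depend on $k$ or $l$. The variables $N_{k,u_k}\ge1$ form a tight family, by the second relation in (6) and the tightness of $2^{u_k}/\tau_k$. Markov's inequality and (14) now give a $B$ that is independent of $l$. ∎

**Proof of the Corollary.** For a multifractal cascade, $\log\mu(Q_k)$ is a random walk whose steps have mean $-D_1$ and positive variance. If $d\ge D_1$, the central limit theorem contradicts (13), which did not use equilibration. Thus $d<D_1$, and (4) gives (5).

Moreover, $\xi_{k,l}$ is a constant plus $l$ steps of this walk. For every $B$, the central limit theorem gives $\Pr(|\xi_{k,l}|\le B)\to0$ as $l\to\infty$, uniformly in that constant and in $k$. This is incompatible with Theorem 1(b). ∎

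## 4. Waiting time distributions on a multifractal cascade

The restrictions on $d$ and $z$ in the Corollary cannot be improved.

**Theorem 2.** *Let $\mu$ be a cascade and $0<d<D_1$. Each of the following is realized by a stationary, mixing Cox process with epicenter distribution exactly $\mu$.*

*(a) For any given $1<\alpha<2$, there is a collapse with exponent $d$ and tail exponent $\alpha$, and the process equilibrates with every $z>z^*$.*

*(b) For any given sequence $z_k\to\infty$, there is a regular collapse with exponent $d$, and $e_k(2^{kz_k})\to0$. With independent Gutenberg-Richter magnitudes, the variable (1) with $\beta=b$ has the same limit law as $L\to0$ for every fixed threshold.*

By the Corollary, the process in (a) has no tail exponent larger than $\alpha$.

The construction silences weak cells for long periods and raises their activity in between, so that all active cells have comparable rates. It combines random cutouts [Mandelbrot, 1972], a cascade martingale [Kahane and Peyrière, 1976] and the recursion of Lindley [1952].

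**Locked intervals.** Put $a_m=2^{md}$. Choose $d>\eta_1\ge\eta_2\ge\dots>0$ with limit $\eta\ge0$, such that $S_m=\eta_1+\dots+\eta_m\to\infty$, and set $S_0=0$. For (a) we take $\eta_m=\eta=(2-\alpha)d$. For (b) we take $\eta=0$ and specify the sequence at the end. Assign the duration $\ell(r)=a_m$ to each label $r\in(S_{m-1},S_m]$.

Start with $\rho=1$ and $R=0$ for the unit square. For a level-$k$ cell $Q$ with parent $P$ and weight $p$, define

$$g(Q)=2^{d-\eta_k}p,\qquad\rho(Q)=\max\{1,g(Q)\rho(P)\},\qquad R(Q)=R(P)+\log\frac{\rho(Q)}{g(Q)\rho(P)} .$$

Then $0\le R(Q)-R(P)\le\log(1/p)$, and by induction

$$\rho(Q)=a_k\,\mu(Q)\,2^{R(Q)-S_k}. \tag{15}$$

Give each cell $Q$ an independent Poisson process of *locks* $(s,r)$, with labels $r\in(R(P),R(Q)]$ and intensity $\ln2\;ds\,dr/\ell(r)$. A lock silences the cell during $[s,s+\ell(r))$.

The locks of $Q$ and its ancestors together form a Poisson process with labels in $(0,R(Q)]$. For an interval $J$ of these labels, let $\Gamma_J(t)=2^{|J|}$ if no lock with label in $J$ covers $t$, and $\Gamma_J(t)=0$ otherwise. These processes are stationary with mean 1, and they are independent for disjoint $J$. Write $\Gamma_{i,j}=\Gamma_{(S_i,S_j]}$. Poisson void probabilities give

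$$\mathbb E\,\Gamma_J(0)\Gamma_J(t)=2^{\int_J(1-|t|/\ell(r))^+dr}. \tag{16}$$

Two estimates follow. First, long locks are nearly frozen. If $J\subset(S_j,\infty)$, then

$$\mathbb E|\Gamma_J(t)-\Gamma_J(0)|=2\Big(1-2^{-\int_J\min(1,|t|/\ell(r))dr}\Big)\le C|t|/a_j . \tag{17}$$

Second, short locks average out. Let $i\le j$, and let $0\le\phi(s)\le1$ be independent of the locks with labels up to $S_j$. Then

$$\mathbb E\Big(\frac1t\int_0^t(\Gamma_{0,j}-\Gamma_{i,j})\,\phi\,ds\Big)^2\le C\,\frac{a_j}{t}\,2^{-(j-i)(d-\eta_1)} . \tag{18}$$

To prove (18), note from (16) that the covariance of $(\Gamma_{0,i}-1)\Gamma_{i,j}$ is nonnegative and vanishes at lags $|s|\ge a_i$. It is at most $2^{(j-m+1)\eta_1}$, where $m\ge1$ is the first index with $a_m>|s|$. Its integral is thus at most $2\sum_{m\le i}a_m2^{(j-m+1)\eta_1}$, and summing this geometric series gives (18).

Taking $i=j$ and $\phi=1$ shows that the time average of $\Gamma_{0,j}$ has variance at most $Ca_j/t$. The same holds for $\Gamma_J$ with $J\subset(0,S_j]$, whose covariance is smaller.

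**The process.** Since $d<D_1$, we can choose $\sigma\in(0,1]$ with $\kappa=2^{d\sigma}\sum_ip_i^{1+\sigma}<1$. Along a branch chosen according to $\mu$, the factors $g$ are independent and the mean of $g^\sigma$ is at most $\kappa$.

Let $Q'$ range over the descendants of $Q$ that lie $n$ levels below it. The ratio $\rho(Q')/\rho(Q)$ is at most the largest product of the last $m$ factors $g$, for $0\le m\le n$. Hence

$$\sum_{Q'}\frac{\mu(Q')}{\mu(Q)}\Big(\frac{\rho(Q')}{\rho(Q)}\Big)^\sigma\le\frac1{1-\kappa}. \tag{19}$$

For fixed $t$,

$$W^{(n)}_Q(t)=\sum_{Q'}\frac{\mu(Q')}{\mu(Q)}\,\Gamma_{(R(Q),R(Q')]}(t)$$

is a martingale in $n$ with mean 1, where each $\Gamma$ refers to the branch of $Q'$. Its next increment is the same sum with each term multiplied by an independent centered variable. These variables have modulus at most 3, because $p\,2^{R(Q)-R(P)}\le1$ for every cell.

The inequality of von Bahr and Esseen [1965] states that $\mathbb E|\sum X_i|^{1+\sigma}\le2\sum\mathbb E|X_i|^{1+\sigma}$ for independent centered $X_i$. Applying it conditionally, and then using (15) and (19), we get

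$$\mathbb E|W_Q^{(n+1)}-W_Q^{(n)}|^{1+\sigma}\le18\sum_{Q'}\Big(\frac{\mu(Q')}{\mu(Q)}\Big)^{1+\sigma}2^{\sigma(R(Q')-R(Q))}\le C\,2^{-n\sigma(d-\eta_1)} .$$

Thus $W^{(n)}_Q(t)$ converges almost surely and in $L^{1+\sigma}$ to a limit $W_Q(t)$. The $L^{1+\sigma}$ convergence is uniform in $Q$, and $\mathbb EW_Q=1$, $\mathbb EW_Q^{1+\sigma}\le C$.

The rates $\mu(Q)\,\Gamma_{(0,R(Q)]}(t)\,W_Q(t)$ are additive over children, so they define a random measure with mean $dt\,\mu(dx)$. Our process is Poisson given this measure. It is mixing because the measure is a stationary function of the mixing Poisson locks, and a Cox process inherits mixing from its directing measure [Daley and Vere-Jones, 2008, Section 12.3].

By (19), $\rho(Q_k)\ge1$ is tight. The law of large numbers and (15) then give, in probability,

$$\log\mu(Q_k)=-kD_1+o(k),\qquad R(Q_k)=S_k+k(D_1-d)+o(k). \tag{20}$$

**Existence of the limit.** Fix $y>0$, put $t=ya_k$, and let $\Lambda_Q$ be the rate of $Q$ integrated over $[0,t)$. By (2),

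$$v_k(y):=\langle\min(\tau_k/a_k,y)\rangle=\sum_Q\mu(Q)\,v_Q,\qquad v_Q=\frac{\mathbb E(1-e^{-\Lambda_Q})}{a_k\,\mu(Q)}\le y .$$

Fix $n$. By (20), the cells with $R(Q)<S_{k+n}$ have vanishing total mass as $k\to\infty$, and we discard them. For the other cells, with $J=(S_{k+n},R(Q)]$,

$$\frac{\Lambda_Q}{t\,\mu(Q)}=\frac1t\int_0^t\Gamma_{0,k}\,\Gamma_{k,k+n}\,\Gamma_J\,W_Q\,ds .$$

The four factors are independent. An $L^1$ error $\epsilon$ in this quantity changes $v_Q$ by at most $y\epsilon$. We make three replacements.

1. Replace $W_Q$ by $W_Q^{(n)}$. The error tends to zero as $n\to\infty$, uniformly in $Q$.
2. Freeze $\Gamma_JW_Q^{(n)}$ at time 0. It is a convex combination of processes to which (17) applies with $j=k+n$, so the error is at most $Cy2^{-nd}$.
3. Replace $\Gamma_{0,k}$ by $\Gamma_{k-n^2,k}$. By (18) with $\phi=2^{-n\eta_1}\Gamma_{k,k+n}$, the error is at most $Cy^{-1/2}2^{n\eta_1-n^2(d-\eta_1)/2}$.

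Now $\Gamma_J(0)$ equals $2^{|J|}$ with probability $2^{-|J|}$ and is zero otherwise. By (15), the resulting approximation to $v_Q$ is

$$\frac1{\rho'}\,\mathbb E\Big(1-e^{-\rho'W^{(n)}_Q(0)Z}\Big),\qquad\rho'=\rho(Q)\,2^{S_k-S_{k+n}},\quad Z=\int_0^y\Gamma_{k-n^2,k+n}(a_ks)\,ds . \tag{21}$$

We claim that its $\mu$-average converges as $k\to\infty$. The law of $Z$ does not depend on $Q$. It converges because, in time units of $a_k$, it involves finitely many fixed lock durations whose Poisson rates converge.

The variable $\rho(Q_k)$ is the largest product of the last $m$ factors $g$, for $0\le m\le k$. The probability that some product with $m>m_0$ exceeds 1 is at most $\sum_{m>m_0}\kappa^m$. Since $\eta_k\to\eta$, it follows that $\rho(Q_k)$ converges in law.

Finally, $W_Q^{(n)}(0)$ is independent of $Z$, and its law depends continuously on $\rho(Q)$ and $\eta_{k+1},\dots,\eta_{k+n}$. The integrand in (21) is continuous and bounded by $2^{n\eta_1}$, which proves the claim.

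The three errors vanish as $n\to\infty$, uniformly in $k$. Hence $v(y)=\lim_kv_k(y)$ exists.

**The scaling function.** First take $y=2^{md}$ with an integer $m\ge0$, so that $t=a_{k+m}$. By (20) we may assume $R(Q)\ge S_{k+m}$. The number of locks with labels in $(S_{k+m},R(Q)]$ that cover all of $[0,t)$ is Poisson with mean

$$\ln2\int_{S_{k+m}}^{R(Q)}\big(1-t/\ell(r)\big)\,dr\ge\ln2\,\big(R(Q)-S_{k+m}-C\big).$$

Any such lock forces $\Lambda_Q=0$. By (15) and $\rho\ge1$, we get $v_Q\le C2^{S_{k+m}-S_k}$. Since $v$ is nondecreasing,

$$v(y)\le Cy^{\eta/d}\qquad(y\ge1). \tag{22}$$

Next take $y=2^{-md}$, so that $t=a_{k-m}$. Write $\Lambda_Q=\mu(Q)\int_0^t\Gamma_{0,k-m}F\,ds$, where $F=\Gamma_{(S_{k-m},R(Q)]}W_Q$. Jensen's inequality for the measure $\Gamma_{0,k-m}\,ds$, independence, (18) and (15) give

$$\mathbb E\Lambda_Q^{1+\sigma}\le\mu(Q)^{1+\sigma}\,\mathbb E\Big(\int_0^t\Gamma_{0,k-m}\,ds\Big)^{1+\sigma}\,\mathbb EF^{1+\sigma}\le C\,t\mu(Q)\big(y\rho(Q)2^{S_k-S_{k-m}}\big)^\sigma .$$

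Use $1-e^{-x}\ge x-x^{1+\sigma}$, and average over $Q$ with (19). Since $y-v(y)$ is nondecreasing,

$$0\le y-v(y)\le Cy^{1+\sigma(1-\eta/d)}\qquad(y\le1). \tag{23}$$

The function $v$ is concave, and (22) and (23) show that its slope decreases from 1 to 0. Hence $v(y)=\mathbb E\min(\theta,y)$ for a random variable $0<\theta<\infty$. Slopes of convergent concave functions converge wherever the limit is differentiable, so $\tau_k/a_k$ converges in distribution to $\theta$.

In case (a), $\mathbb P(\theta>y)\le v(y)/y=O(y^{1-\alpha})$.

In case (b), Eq. (22) gives $\mathbb E\theta<\infty$. Also $y\,\mathbb P(\theta\le y)\le2y-v(2y)=O(y^{1+\sigma})$, so the collapse is regular. Raising the magnitude threshold multiplies all rates by a factor $q\propto10^{-bm_{th}}$. For the rescaled waiting time $q\tau_k/a_k$, this replaces $Z$ in (21) by $q\int_0^{y/q}\Gamma_{k-n^2,k+n}(a_ks)\,ds$. When $\eta=0$, both integrals tend to $y$ in probability, so the limit law is unchanged.

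**Equilibration.** The error $e_k(T)$ is the $\mu$-average of $\mathbb E|N(Q,T)/(T\mu(Q))-1|$. Each such term is at most 2, so only cells obeying (20) matter. Let $p_{\min}$ be the smallest nonzero weight. If $S_j\ge R(Q)+n\log(1/p_{\min})$, the term is at most

$$(T\mu(Q))^{-1/2}+\mathbb E|W_Q-W_Q^{(n)}|+C(a_j/T)^{1/2}. \tag{24}$$

The first part is Poisson noise. The last part comes from the variance bound after (18), applied to each term of the convex combination $\Gamma_{(0,R(Q)]}W_Q^{(n)}$.

In case (a), Eq. (20) permits $j=k(1+(D_1-d)/\eta)+o(k)$, that is, $a_j=2^{kz^*+o(k)}$. Take $T=2^{\lceil zk\rceil}$ with $z>z^*$, and note that $z^*>D_1$. The first and last parts of (24) vanish as $k\to\infty$. The middle part then vanishes as $n\to\infty$.

In case (b), put $m_k=\lfloor kz_k/(2d)\rfloor$ and

$$\eta_m=\min\big(d/2,\ \sup\{3k/m_k:\ m_k\ge m\}\big).$$

This positive sequence is nonincreasing and tends to zero, and $S_{m_k}\ge m_k\eta_{m_k}\ge3k$ for large $k$. Since $D_1\le2$, Eq. (20) permits $j=m_k$. For $T=2^{kz_k}$ we have $a_j\le\sqrt T$, and (24) again tends to zero. ∎

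## 5. Discussion and conclusions

The scope of these results is limited in three ways. First, they concern stationary point processes in the limit $L\to0$, whereas catalogs cover only about two decades in $L$. Inequality (9) holds at each finite scale, but we have not analyzed any data. The comparisons below treat published exponents as asymptotic ones.

Second, Theorem 1 applies to every epicenter distribution, while sharpness is proved for cascades. The processes of Section 4 show what the geometry permits and are not proposed as models of faulting.

Third, the convergence in Theorem 2(b) holds for each fixed magnitude threshold. We do not claim that it is uniform in the threshold.

Within these limits, the explanation of Davidsen and Goltz [2004] becomes a theorem. On a multifractal cascade that equilibrates with a finite exponent, any limit law of $\tau L^d$ has infinite mean. By Fatou's lemma, the mean waiting time then grows faster than $L^{-d}$. A second, longer time scale is therefore unavoidable, whatever the mechanism of triggering.

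For California, a finite-mean collapse with $d=1.2$ is incompatible with $D_1=1.38$ unless equilibration is slower than every power of $1/L$. The collapse found by Davidsen and Goltz, with $d=1.0$ and $\alpha=1.05$, is allowed by (4) and requires $z\ge1.40$.

The prediction $d=D_1$ of Molchan and Kronrod [2007] holds under two hypotheses: a finite mean and a finite equilibration exponent. Theorem 2 shows that neither can be dropped. It also shows that one and the same epicenter distribution supports every $0<d<D_1$ and every $1<\alpha<2$. The observed agreement between $D_\infty$ and the exponent of $T_1$ thus does not follow from geometry alone. Neither does the similarity of $\alpha$ in California and Iceland. If these regularities are general, they reflect the dynamics of seismicity.
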